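\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\mathring{\epsilon}}
\newcommand{\al}{\mathring{\alpha}}
\newcommand{\de}{\mathring{\delta}}
\newcommand{\des}{\mathring{\delta}_*}
\newcommand{\ve}{\varepsilon}
\newcommand{\Xb}{\breve{X}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\trchi}{\operatorname{tr}\chi}
\newcommand{\ff}{\mathrm{f}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
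\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}

\begin{document}

\title[A short proof of shock formation for multiple-speed wave systems]{A short proof of stable shock formation for $2D$ quasilinear wave systems with a fast and a slow wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Speck's stable shock formation theorem for two-dimensional quasilinear wave systems in which a fast wave interacts with a slow one up to the singularity. We recover all of its conclusions under the same size assumptions, with better bounds for the high-order derivatives.

We write the fast characteristics as graphs and commute with two coordinate vectorfields. The differentiated fast wave, the curvature of its wavefronts, and the slow wave then obey one symmetric hyperbolic system. Its energy identity contains a single borderline term, which has an explicit coefficient and is absorbed by a time weight. All estimates below top order follow by integration along the characteristics.
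\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{Sp}, Speck proved that shock formation is stable for a class of systems in two spatial dimensions that couple a fast quasilinear wave $\Psi$ to a slow one $w$. This article gives a short proof of that theorem. Apart from the standard local theory of symmetric hyperbolic systems (Proposition~\ref{P:local}), the proof is self-contained.

\begin{theorem}[\textbf{Main theorem} (rough statement)]\label{T:rough}
Consider the system \eqref{E:fast}--\eqref{E:slow} and a nontrivial simple outgoing plane wave of small amplitude, with compactly supported data. Every sufficiently small perturbation of it, with or without symmetry, forms a shock in finite time. The fast characteristics intersect and $\partial\Psi$ blows up, while $\Psi$, $w$, and $\partial w$ remain bounded.
\end{theorem}

\subsection{A more precise summary of the results}
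The precise statement is Theorem~\ref{T:main}. It gives the time of blowup, the set where blowup occurs, the rate, and $L^\infty$ and $L^2$ bounds up to that time.

As in \cite{Sp}, we commute the equations up to $18$ times, and the high-order norms may grow as the minimum $\mu_\star$ of the inverse foliation density tends to zero. In \cite{Sp}, the square roots of the energies of order $n$ are bounded for $n\le 12$ and are $O(\mu_\star^{-(n-12.1)})$ for larger $n$. Here they are bounded for $n\le15$ and are $O(\mu_\star^{-(n-15.5)})$ for larger $n$. We have not tried to optimize these exponents.

\subsection{Paper outline}
In Sect.~\ref{S:geo} we rewrite the equations in graph coordinates. Sect.~\ref{S:data} contains the assumptions on the data and the bootstrap assumption, and Sect.~\ref{S:Linfty} contains the $L^\infty$ estimates. The core of the proof is in Sects.~\ref{S:weight}--\ref{S:energy}, where we construct the time weight, commute the equations, and prove the energy estimate. The main theorem is stated and proved in Sect.~\ref{S:main}.

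\subsection{Context and prior works}
Alinhac \cite{Al1,Al2} gave the first constructive proofs of shock formation for wave equations without symmetry. He wrote the characteristics as graphs and solved the resulting ``blowup system'' by a Nash--Moser iteration. Christodoulou \cite{Ch} replaced the iteration by a geometric energy method that needs no non-degeneracy assumption on the data.

Christodoulou's method was adapted to nearly plane waves in \cite{SHLW}, to wave-transport systems in \cite{LS}, and to the present systems in \cite{Sp}. The proof in \cite{Sp} takes its commutator estimates, most of its top-order analysis, and its Gronwall argument from \cite{SHLW}. The same framework underlies later work such as \cite{AS,DXY,KWYY}. We know of no other proof of the theorem of \cite{Sp}.

The work closest to ours in method is that of Shkoller and Vicol \cite{SV} on the $2D$ Euler equations. They use graph coordinates, first-order unknowns that combine gradients of the solution with the curvature of the wavefronts, and energies with a weight that vanishes at the singularity. They describe the solution beyond the time of first blowup, which we do not attempt. Their theorem does not cover the systems studied here.

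Several of our ingredients come from these works.
\begin{itemize}
\item The coordinates of Sect.~\ref{S:geo} are those of \cite{Al1,Al2} and \cite{SV}.
\item The unknown $q$ below is a version of the modified null mean curvature of \cite{CK,KR,Ch}.
\item Treating the slow wave as a first-order system with a non-degenerate flux through the fast characteristics is Speck's idea \cite{Sp}; see also \cite{Sp2}.
\item Gronwall's inequality in the eikonal function, and the exchange of derivatives for powers of $\mu_\star$, are used in \cite{Ch}.
\end{itemize}
Our contribution is the energy estimate described in Subsect.~\ref{SS:overview}, and the observation that no other energy estimate is needed.

\subsection{Notation}
Spacetime is $\mathbb R\times\mathbb R\times\mathbb T$, with Cartesian coordinates $(x^0,x^1,x^2)=(t,x^1,y)$ and Cartesian derivatives $\partial_\alpha$. Repeated indices are summed, and $g^{\alpha\beta}$, $h^{\alpha\beta}$ are the components of the inverse metrics. We set $[x]_-=\max\{-x,0\}$.

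Constants $C$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on the nonlinearities and on the data parameters $\de$ and $\des$ of Sect.~\ref{S:data}. Constants $C_\diamond$, and those implicit in $O_\diamond(\cdot)$, depend only on the nonlinearities.

\subsection{The systems under study}\label{SS:systems}
Let $W=(w,\partial_0w,\partial_1w,\partial_2w)$ and $Q=g^{\alpha\beta}\partial_\alpha\Psi\,\partial_\beta\Psi$. The equations are
\begin{align}
\square_{g(\Psi)}\Psi&=\mathfrak M\,Q+\mathfrak N_1^\alpha\,\partial_\alpha\Psi+\mathfrak N_2,\label{E:fast}\\
h^{\alpha\beta}(\Psi,W)\,\partial_\alpha\partial_\beta w&=\widetilde{\mathfrak M}\,Q+\widetilde{\mathfrak N}_1^\alpha\,\partial_\alpha\Psi+\widetilde{\mathfrak N}_2,\label{E:slow}
\end{align}
where $\square_g$ is the covariant wave operator and all coefficients are smooth functions of $(\Psi,W)$ near $0$. We make the structural assumptions of \cite{Sp}.
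\begin{enumerate}
\item[(S1)] $\mathfrak N_1^\alpha$, $\mathfrak N_2$, $\widetilde{\mathfrak N}_1^\alpha$, and $\widetilde{\mathfrak N}_2$ vanish when $W=0$.
\item[(S2)] $g$ and $h$ are Lorentzian, $g^{00}=h^{00}=-1$, and $g(0)$ is the Minkowski metric $m$.
\item[(S3)] With $G_{\alpha\beta}=\frac{d}{d\Psi}g_{\alpha\beta}$ and $L_\flat=\partial_0+\partial_1$, the constant $G_\flat=G_{\alpha\beta}(0)L_\flat^\alpha L_\flat^\beta$ is not zero.
\item[(S4)] Every nonzero covector that is causal for $g$ is timelike for $h$.
\end{enumerate}

\subsection{Overview of the proof}\label{SS:overview}
We write the fast characteristics as graphs $x^1=\phi(t,u,y)$, with null generator $L$. A shock forms when $J=-\phi_u$ vanishes. Let $\psi$ be a high-order derivative of $\Psi$ in $t$ and $y$. Let $r$ be its derivative in the incoming null direction, let $b=\psi_y$, and let $z$ be the corresponding derivative of the wavefront curvature $\phi_{yy}$, suitably normalized. Schematically,
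\[
L(Jr)=Jb_y-(LJ)z+\cdots,\qquad Lz=b_y+\cdots.
\]
The second equation loses a derivative, but the equation for $q=z-r$ does not. The proof rests on three points.

\textbf{i) The multiplier.} We use the unit normal of the time slices. In the transversal direction it is larger, by a factor of order $1/J$, than the multiplier of \cite{Sp}. Its flux through the characteristics controls all tangential derivatives with no factor of $J$. Error terms that have a tangential factor are therefore harmless.

\textbf{ii) One borderline term.} We put $q$ into the energy. The terms proportional to $qr$ cancel, leaving
\[
L\big(\tfrac12Jr^2+\tfrac14Jq^2\big)=Jr\,b_y+(LJ)\big(\tfrac34q^2-\tfrac32r^2\big)+\cdots.
\]
The last term is at most $3|LJ|/J$ times the energy density. It is absorbed by the weight $\rho^4$, where $\rho$ is an affine function of $t$.

\textbf{iii) No energy estimates below top order.} The vectorfield $L$ is itself tangential. Integrating along it gives up one tangential derivative and gains one power of $\rho$. Three integrations lead to bounded norms.

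As a result, we need no deformation tensors, no bound for the transversal derivative of $\log J$, no coercive spacetime integral, and no hierarchy of singular Gronwall inequalities.

\section{The geometric setup}\label{S:geo}

\subsection{The eikonal function and the graph coordinates}
The eikonal function $u$ solves
\[
g^{\alpha\beta}\partial_\alpha u\,\partial_\beta u=0,\qquad \partial_0u>0,\qquad u|_{t=0}=1-x^1 .
\]
We use $(t,u,y)$ as coordinates and write $x^1=\phi(t,u,y)$. We denote the coordinate vectorfields by $D_t,D_u,D_y$, and their action by subscripts. The symbol $D$ stands for either of the \emph{tangential} derivatives $D_t,D_y$. Indices $A,B$ range over $\{t,y\}$, which we identify with $\{0,2\}$. Set
\[
J=-\phi_u>0,\qquad \theta=\phi_y,\qquad k=\theta_y,\qquad \xi=(\phi_t,-1,\theta)=J\,du .
\]
At $t=0$ we have $\phi=1-u$, $J=1$, and $\theta=0$. Note that $\theta_u=-J_y$. The chain rule reads
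\begin{equation}\label{E:chain}
\partial_A=D_A+J^{-1}\xi_AD_u,\qquad \partial_1=J^{-1}\xi_1D_u .
\end{equation}

For small $(\Psi,\theta)$, the eikonal equation $g^{\alpha\beta}\xi_\alpha\xi_\beta=0$ is equivalent to
\begin{equation}\label{E:HJ}
\phi_t=\Lambda(\Psi,\theta),
\end{equation}
with $\Lambda$ smooth and $\Lambda(0,\theta)=\sqrt{1+\theta^2}$. The symbol $\ff$ denotes any smooth function of $(\Psi,\theta)$ near $0$.

We denote by $\ell_{t,u}$ the circle on which $t$ and $u$ are constant, and we set
\[
\Sigma_t^u=\bigcup_{0\le u'\le u}\ell_{t,u'},\qquad \PP_u^t=\bigcup_{0\le t'\le t}\ell_{t',u},\qquad \MM_{t,u}=\bigcup_{0\le t'<t}\Sigma_{t'}^u .
\]

\subsection{The frame and the transport equations}
As in \cite{Sp}, define
\[
\mu=\frac{-1}{g^{0\beta}\partial_\beta u},\qquad L=-\mu\,g^{\alpha\beta}\partial_\beta u\,\partial_\alpha,\qquad X=-g^{0\alpha}\partial_\alpha-L,\qquad \Xb=\mu X,
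\]
and let $Y$ be the $g$-orthogonal projection of $\partial_2$ onto $\ell_{t,u}$. We put $G_{LL}=G_{\alpha\beta}L^\alpha L^\beta$ and
\[
\mu_\star(t,u)=\min\{1,\min_{\Sigma_t^u}\mu\}.
\]
The integral curves of $L$ are the \emph{generators}. They are labeled by $u$ and by the initial value $\vartheta$ of $y$, and $(t,u,\vartheta)$ are the \emph{geometric coordinates}. Finally, set
\[
\nu=-g^{0\beta}\xi_\beta,\qquad \sigma=1/g(D_y,D_y),\qquad \kappa=-\tfrac12\nu\,G_{LL}.
\]

\begin{lemma}[\textbf{Basic identities}]\label{L:basic}
The quantities $\nu,\sigma,\kappa$ and the Cartesian components of $L,X,Y$ are of the form $\ff$. At $(\Psi,\theta)=0$ we have $\nu=\sigma=Y^y=1$, $L=L_\flat$, $X=-\partial_1$, and $\kappa=-\frac12G_\flat\neq0$. Moreover,
\begin{gather}
\mu=J/\nu,\qquad L=D_t+L^yD_y,\qquad Y=Y^yD_y,\qquad \Xb=D_u+\mu X^yD_y,\label{E:frame}\\
g^{AB}=-L^AL^B-L^AX^B-X^AL^B+\sigma\,\delta^A_y\delta^B_y,\label{E:ginv}\\
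L\phi_t=\kappa\Psi_t,\qquad L\theta=\kappa\Psi_y,\qquad LJ=-\kappa\Psi_u.\label{E:transport}
\end{gather}
\end{lemma}

\begin{proof}
Since $du=\xi/J$, we have $\mu=J/\nu$ and $L^\alpha=-g^{\alpha\beta}\xi_\beta/\nu$. Hence $Lt=1$, $Lu=0$, $Xt=0$, and $Xu=1/\mu$. Together with $D_y=\theta\partial_1+\partial_2$, this gives \eqref{E:frame} and the first two assertions.

The vector $L+X$ is the unit normal to the time slices, and $L$ is null and orthogonal to $D_y$. So $(L+X,\,X,\,\sqrt\sigma D_y)$ is an orthonormal frame, which gives \eqref{E:ginv}.

Differentiating $g^{\alpha\beta}\xi_\alpha\xi_\beta=0$ in the variables $(\Psi,\theta)$ gives
\[
-\nu^2G_{LL}\,d\Psi-2\nu\,(d\Lambda+L^y\,d\theta)=0 .
\]
Thus $\partial_\Psi\Lambda=\kappa$ and $\partial_\theta\Lambda=-L^y$. Applying $D_t$, $D_y$, and $D_u$ to \eqref{E:HJ} now gives \eqref{E:transport}.
\end{proof}

Let $\gamma=(\Psi,L^1-1,L^y)$. Since $\partial_\theta L^y=-1$ at the origin, the functions $\ff$ can also be regarded as smooth functions of $\gamma$. From \eqref{E:frame} and \eqref{E:transport} we obtain
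\begin{equation}\label{E:Lmu}
L\mu=\tfrac12G_{LL}\Xb\Psi+\mu\,\ff\cdot D\Psi,\qquad L\gamma=\ff\cdot D\Psi .
\end{equation}

Let $Z,Z'\in\{L,Y,\Xb\}$. Since $Zt$ and $Zu$ are constants,
\begin{equation}\label{E:comm}
[Z,Z']=(ZZ'y-Z'Zy)\,D_y,\qquad [Z,D_y]=-(Zy)_y\,D_y .
\end{equation}
Hence the Lie derivative along $Z$, projected onto $\ell_{t,u}$, acts on covariant tensors by
\begin{equation}\label{E:Lie}
f\,dy^2\mapsto\{Zf+2(Zy)_y\,f\}\,dy^2,
\end{equation}
and it annihilates the identity map of the tangent line. The null second fundamental form $\chi$ is half of the projected $L$-derivative of the induced metric $\sigma^{-1}dy^2$. Therefore
\begin{equation}\label{E:chi}
\chi=\trchi\;\sigma^{-1}dy^2,\qquad \trchi=(L^y)_y-\frac{L\sigma}{2\sigma}=\ff\cdot(D\Psi,k).
\end{equation}

\subsection{The wave equations in graph coordinates}
We write $\RR$ for any expression $JS+\Psi_uS'$ in which $S$ and $S'$ are linear in $(D\Psi,W)$, with coefficients that are smooth in $(\Psi,\theta,D\Psi,W)$.

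\begin{lemma}[\textbf{The two wave equations}]\label{L:eq}
There are symmetric matrices $\HH^\alpha(\Psi,W)$, with $\HH^t$ and $\HH^\xi=\xi_\alpha\HH^\alpha$ positive definite, such that \eqref{E:fast}--\eqref{E:slow} take the form
\begin{align}
2\nu\,L\Psi_u&=Jg^{AB}\Psi_{AB}+\sigma\Psi_uk+\RR,\label{E:F}\\
W_u+J(\HH^\xi)^{-1}\HH^AW_A&=\RR.\label{E:S}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{E:chain} and the eikonal equation, $JQ=Jg^{AB}\Psi_A\Psi_B-2\nu\Psi_uL\Psi$. Together with (S1), this shows that $J$ times the right side of \eqref{E:fast} or \eqref{E:slow} is of the form $\RR$. Also, $\square_g\Psi$ differs from $\partial_\alpha(g^{\alpha\beta}\partial_\beta\Psi)$ by a function of $\Psi$ times $Q$.

Since $J_A=-\phi_{Au}$, every vectorfield $V$ satisfies
\[
J\partial_\alpha V^\alpha=D_A(JV^A)+D_u(\xi_\alpha V^\alpha).
\]
Taking $V^\alpha=g^{\alpha\beta}\partial_\beta\Psi$, we obtain
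\[
D_A\big(Jg^{AB}\Psi_B-\nu L^A\Psi_u\big)-D_u\big(\nu L^B\Psi_B\big)=\RR,\qquad\text{where }-\nu L^A=g^{AB}\phi_B-g^{A1}.
\]
We expand the left side. Derivatives that fall on $g(\Psi)$ produce terms $\RR$. The terms $J_Ag^{AB}\Psi_B$ and $\phi_{Au}g^{AB}\Psi_B$ cancel. What remains is
\[
Jg^{AB}\Psi_{AB}-2\nu L\Psi_u+\Psi_u\,g^{AB}\phi_{AB}.
\]
By \eqref{E:ginv} and \eqref{E:transport}, $g^{AB}\phi_{AB}=\sigma k-\kappa(L^B+2X^B)\Psi_B$. This proves \eqref{E:F}.

For the slow wave, let $\nn^\alpha=-h^{0\alpha}$. For $v=(v_*,v')$ with $v'=(v_0,v_1,v_2)$, let $\HH^\alpha$ be the symmetric matrix of the quadratic form
\[
\HH^\alpha[v]=\nn^\alpha\{v_*^2+h^{-1}(v',v')\}-2h^{\alpha\beta}v_\beta\;v'(\nn).
\]
By the symmetry of second derivatives,
\[
v\cdot\HH^\alpha\partial_\alpha W=v_*\,\nn^\alpha\partial_\alpha w-v'(\nn)\,h^{\alpha\beta}\partial_\alpha\partial_\beta w .
\]
Hence $J\HH^\alpha\partial_\alpha W=\RR$, that is, $J\HH^AW_A+\HH^\xi W_u=\RR$.

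It remains to check positivity. In an $h$-orthonormal frame whose first vector is $\nn$, every covector $\omega$ satisfies
\[
\omega_\alpha\HH^\alpha[v]=\omega_0|v|^2-2v_0(\omega_1v_1+\omega_2v_2).
\]
This is positive definite if $\omega$ is $h$-timelike and $\omega(\nn)>0$, as is the case for $\omega=dt$. Since $g^{-1}(dt,\xi)=-\nu<0$, the segment from $dt$ to $\xi$ consists of nonzero $g$-causal covectors. By (S4) they are all $h$-timelike, so $\omega(\nn)$ stays positive along the segment.
\end{proof}

\subsection{Strings of vectorfields and the change of frame}
We use the following shorthand.
\begin{itemize}
\item $P^n$ is a string of $n$ factors from $\{L,Y\}$, and $D^n$ is a string of $n$ factors from $\{D_t,D_y\}$.
\item $Z^{n;j}$ is a string of $n$ factors from $\{L,Y,\Xb\}$, at most $j$ of which are $\Xb$.
\item A subscript $*$ means that the string contains $L$ or $Y$. We call such strings \emph{starred}.
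\item A subscript $**$ means that the string contains a factor of $Y$ or two factors of $L$. For strings of $D$'s, it excludes the identity and $D_t$.
\item A superscript $[n',n]$ or $\le n$ denotes the array of all strings of those lengths.
\item $D^I$ is a tangential coordinate derivative, while $D^K$ may also contain $D_u$.
\end{itemize}

\begin{lemma}[\textbf{Change of frame}]\label{L:frame}
Let $Z^n$ be a string of $n\geq1$ factors from $\{L,Y,\Xb\}$, exactly $j$ of which are $\Xb$. Let $D^K$ be obtained from it by replacing $L,Y,\Xb$ with $D_t,D_y,D_u$. Then $Z^nf-D^Kf$ can be written in each of the following two ways:
\begin{enumerate}
\item[(a)] as a sum of terms $\Pi\,D^{K'}D_yf$;
\item[(b)] as a sum of terms $\Pi\,Z^{n'}f$, where $Z^{n'}$ contains a factor of $Y$.
\end{enumerate}
Here $\Pi$ is a product of a function $\ff$ and of coordinate derivatives of $\Psi,\theta,J$, possibly including $J$ itself. Each term contains at most $n$ differentiations. In each term, the number of differentiations $D_u$ or $\Xb$, plus the number of factors that involve $J$, is at most $j$.
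\end{lemma}

\begin{proof}
By \eqref{E:frame}, $L-D_t$ and $Y-D_y$ are of the form $\ff D_y$, while $\Xb-D_u=J\ff D_y$. Also $D_y=\ff\,Y$. Both forms follow by induction on $n$, with each new factor applied on the left.
\end{proof}

\section{Norms, initial data, and the bootstrap assumption}\label{S:data}

\subsection{Norms and arrays of unknowns}
The $L^2$ norms on $\ell_{t,u}$, $\Sigma_t^u$, and $\PP_u^t$ are taken with respect to $dy$, $du\,dy$, and $dt\,dy$. In \cite{Sp}, the arc length $\sigma^{-1/2}dy$ is used in place of $dy$, which gives equivalent norms. We define the arrays
\begin{align*}
\UU_n&=\big(D^{[1,n]}\Psi,\ D^{[1,n]}\theta,\ D^{\le n-1}W\big),\\
\TT_n&=\big(D^{[1,n+1]}\Psi,\ D^{[1,n]}\Psi_u,\ D^{[1,n]}\theta,\ D_{**}^{[1,n]}J,\ D^{\le n}W\big).
\end{align*}

\subsection{Assumptions on the data}
Set
\[
\des=\tfrac12\sup_{\Sigma_0^1}\,[G_{LL}\Xb\Psi]_-,\qquad T_*=2/\des,
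\]
and assume that $\des>0$. The data are given on $\Sigma_0^1$ and on the null hypersurface $\PP_0^{T_*}$. We take them to be smooth and compatible, meaning that they are induced by a smooth pair $(\Psi^\circ,w^\circ)$ that solves \eqref{E:fast}--\eqref{E:slow} to infinite order at these two hypersurfaces. Smoothness is only a qualitative assumption. No constant depends on a norm that is not listed below, so the estimates pass to limits of smooth data in the usual way.

For parameters $\al,\de>0$ and $\ep\geq0$, and for each string of the indicated type, we assume that
\begin{align}
\|\Psi\|_{L^\infty(\Sigma_0^1)}\le\al,\qquad \|\Xb^{[1,3]}\Psi\|_{L^\infty(\Sigma_0^1)}&\le\de,\label{E:D1}\\
\|Z_*^{[1,11];1}\Psi\|_{L^\infty(\Sigma_0^1)},\quad \|Z_*^{[1,10];2}\Psi\|_{L^\infty(\Sigma_0^1)},\quad \|P^{\le10}W\|_{L^\infty(\Sigma_0^1)}&\le\ep,\label{E:D2}\\
\|Z_*^{[1,19];1}\Psi\|_{L^2(\Sigma_0^1)},\quad \|P^{\le18}W\|_{L^2(\Sigma_0^1)}&\le\ep,\label{E:D3}\\
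\|P^{[1,18]}\Psi\|_{L^2(\ell_{0,u})},\quad \|P^{\le17}W\|_{L^2(\ell_{0,u})}&\le\ep\qquad(0\le u\le1),\label{E:D4}\\
\|P^{[1,19]}\Psi\|_{L^2(\PP_0^{T_*})},\quad \|P^{\le18}W\|_{L^2(\PP_0^{T_*})}&\le\ep.\label{E:D5}
\end{align}
These are a subset of the assumptions in \cite[Subsect.~3.3]{Sp}. Throughout, $\al$ is small depending on the nonlinearities, and $\ep$ is small depending also on $\de$ and $\des$.

\begin{remark}[\textbf{Existence of admissible data}]\label{R:data}
Let $\Psi_0\neq0$ be smooth, of small amplitude, and compactly supported in $(0,1)$. Then
\[
W=0,\qquad \Psi=\Psi_0(u),\qquad \phi=1-u+t\Lambda(\Psi_0(u),0)
\]
solves \eqref{E:HJ}, \eqref{E:F}, and \eqref{E:S}. This is a simple outgoing plane wave. It has $\ep=0$, and $\des>0$ by (S3). For Cauchy data supported in $\Sigma_0^1$, the solution vanishes on $\PP_0^{T_*}$, and the other quantities above are continuous in the $H^{19}\times H^{18}$ topology. Hence our assumptions hold on a neighborhood of the plane wave data, and Theorem~\ref{T:rough} follows from Theorem~\ref{T:main}.
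\end{remark}

We quote the following standard fact.

\begin{proposition}[\textbf{Local theory}]\label{P:local}
Let $0<U_0\le1$. For some $T>0$, the data launch a unique smooth solution on $\MM_{T,U_0}$, with $u$ smooth and $J>0$. Suppose that such a solution exists for some $T\le T_*$, that $|\Psi|+|\theta|+|W|$ is small on $\MM_{T,U_0}$, and that $J$, $J^{-1}$, $\partial^{\le2}\Psi$, $\partial W$, and $\partial^2u$ are bounded there. Then the solution and $u$ extend smoothly past $t=T$, with $J>0$.
\end{proposition}

This is the local existence theorem and the $C^1$ continuation criterion for quasilinear symmetric hyperbolic systems \cite[Theorems~2.1 and 2.2]{Ma}, applied to $(\Psi,\partial\Psi,W)$, together with the corresponding facts for the first-order equation for $u$. The characteristic data are handled by Rendall's reduction \cite{Re}. One adds to the equations the error made by $(\Psi^\circ,w^\circ)$ in $\{u\le0\}$, extended by zero, and solves the Cauchy problem. The $H^s$ estimates localize to $\{u\le U_0\}$ because, by (S4), all characteristic directions leave this region through $\{u=U_0\}$ or are tangent to it.

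\subsection{The data in graph coordinates}
We fix the integers $(n_1,n_2,n_3)=(10,3,0)$.

\begin{lemma}[\textbf{Initial size of the coordinate derivatives}]\label{L:data}
For $0\le u\le1$,
\[
\|\UU_{18}\|_{L^2(\ell_{0,u})}+\|\TT_{18}\|_{L^2(\Sigma_0^1)}+\|D^{\le18}k\|_{L^2(\Sigma_0^1)}\lesssim\ep .
\]
For $j=1,2,3$ and $|I|\le n_j$, the functions $D^ID_u^j\Psi$ and $D^ID_u^{j-1}J$ are $O(1)$ on $\Sigma_0^1$. The first is $O(\ep)$ if $I\ne0$, and the second is $O(\ep)$ if $D^I\neq1,D_t$.
\end{lemma}

\begin{proof}
We work at $t=0$. By a monomial we mean a smooth function of $\Psi$ times a product of derivatives of $\Psi$. Let $|K|\geq2$. If $D^K$ contains no $D_t$, then $D^K\phi=0$. Otherwise we differentiate \eqref{E:HJ} and induct on the number of factors $D_t$. This shows that $D^K\phi$ is a sum of monomials in coordinate derivatives, each of total order at most $|K|-1$ and with no more factors $D_u$ than $D^K$. If $D^K$ contains two tangential derivatives, then each monomial has a tangentially differentiated factor.

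We insert this into Lemma~\ref{L:frame}(b) and induct on $|K|$. It follows that every $D^K\Psi$ is a sum of monomials in the $Z$-derivatives of $\Psi$, each of total order at most $|K|$ and with no more factors $\Xb$ than $D^K$ has factors $D_u$. If $D^K$ contains a tangential derivative, then each monomial has a starred factor. The derivatives of $\theta$ and $J$, being derivatives of $\phi$, are then expressed in the same way.

The pointwise bounds now follow from \eqref{E:D1} and \eqref{E:D2}. For the $L^2$ bounds, we estimate the starred factor of highest order by \eqref{E:D3} or \eqref{E:D4}. The other factors have order at most $9$, and they are bounded by \eqref{E:D1} and \eqref{E:D2}. The derivatives of $W$ are treated in the same way, starting from Lemma~\ref{L:frame}(b) with $j=0$.
\end{proof}

\subsection{The bootstrap assumption}
In Sects.~\ref{S:Linfty}--\ref{S:energy}, we consider a smooth solution on $\MM_{T,U_0}$, where $T\le T_*$ and $0<U_0\le 1$. We assume that
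\begin{equation}\label{E:boot}
J>0\qquad\text{and}\qquad |\UU_{12}|\le\ve\qquad\text{on }\MM_{T,U_0}.
\end{equation}
Here $\ve\geq\ep$ is small, depending on $\de$ and $\des$. No constant depends on $\ve$, $T$, or $U_0$. Integrating in $t$, we find that
\begin{equation}\label{E:amp}
|\Psi|\le\al+C\ve,\qquad|\theta|\le C\ve .
\end{equation}
In particular, $\nu$, $\sigma$, $|\kappa|$, $\HH^t$, and $\HH^\xi$ are bounded above and below by positive constants.

\section{\texorpdfstring{$L^\infty$}{Sup-norm} estimates}\label{S:Linfty}

\subsection{Estimates for the coordinate derivatives}
For every $K$, we have
\begin{equation}\label{E:DL}
LD^Kf=D^KLf-\sum_{0\ne K'\le K}\tbinom{K}{K'}\,(D^{K'}L^y)\,D^{K-K'}f_y .
\end{equation}

\begin{proposition}[\textbf{Transversal derivatives}]\label{P:Linfty}
For $j=1,2,3$ and $|I|\le n_j$,
\begin{gather*}
|D^ID_u^j\Psi|+|D^ID_u^{j-1}J|+|LD^ID_u^{j-1}J|\lesssim1,\qquad |LD^ID_u^j\Psi|\lesssim\ve,\\
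|D^ID_u^j\Psi|\lesssim\ve\quad\text{if }I\ne0,\qquad |D^ID_u^{j-1}J|\lesssim\ve\quad\text{if }D^I\neq1,D_t,\\
|D^ID_u^jW|\lesssim\ve\quad\text{if }|I|<n_j .
\end{gather*}
\end{proposition}

\begin{proof}
Equation \eqref{E:F} has the form
\[
L\Psi_u=JS+\Psi_uS',
\]
where now $S$ and $S'$ are linear in $(D\Psi,D^2\Psi,k,W)$, with smooth coefficients. Together with $LJ=-\kappa\Psi_u$, this is a linear system for $(\Psi_u,J)$ along the generators.

We induct on $j$. Let $D^K=D^ID_u^{j-1}$ with $|I|\le n_j$, and let $K'\le K$. Recall that $\theta_u=-J_y$, and note that $n_1+2\le12$, $n_2+2\le n_1$, and $n_3+2\le n_2$. Hence \eqref{E:boot} and the previous steps of the induction give
\[
|D^{K'}S|+|D^{K'}S'|\lesssim\ve,\qquad |D^{K'}\ff|\lesssim1,
\]
and they give $|D^{K'}\ff|\lesssim\ve$ if $K'$ contains a tangential derivative.

Let $V$ be the array of all $D^K\Psi_u$ and $D^KJ$ with $|I|\le n_j$. Consider a term of the sum in \eqref{E:DL}, with $f=\Psi_u$ or $f=J$. If $K'$ contains a tangential derivative, then the first factor is $O(\ve)$ and the second is $O(1+|V|)$. If it does not, then the first factor is $O(1)$, and the second is $O(\ve)$ by a previous step, since it has fewer factors $D_u$ and contains $D_y$. Thus
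\[
|LD^K\Psi_u|\lesssim\ve(1+|V|),\qquad LD^KJ=-D^K(\kappa\Psi_u)+O\big(\ve(1+|V|)\big).
\]
Gronwall's inequality and Lemma~\ref{L:data} give $|V|\lesssim1$. Hence $|LD^K\Psi_u|\lesssim\ve$ and $|LD^KJ|\lesssim1$.

If $I\neq0$, integration gives $|D^K\Psi_u|\lesssim\ve$. In that case every term of $D^K(\kappa\Psi_u)$ has a tangentially differentiated factor, so $|LD^KJ|\lesssim\ve$. Another integration gives $|D^KJ|\lesssim\ve$ if $D^I\ne1,D_t$.

Finally, the bound for $W$ follows by applying $D^K$ to \eqref{E:S}.
\end{proof}

\subsection{Estimates for the geometric derivatives}
We now translate these bounds into the frame $\{L,Y,\Xb\}$.

\begin{corollary}[\textbf{Geometric $L^\infty$ estimates}]\label{C:Linfty}
We have $|\Psi|\le\al+C\ve$ and $|\gamma|\le C_\diamond\al+C\ve$. The following quantities are $O(\ve)$:
\begin{gather*}
P^{[1,11]}\gamma,\qquad Z_*^{[1,10];1}\gamma,\qquad Z_*^{[1,4];2}\gamma,\qquad Z^{\le10;1}W,\qquad Z^{\le3;2}W,\\
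P_{**}^{[1,10]}\mu,\qquad Z_{**}^{[1,4];1}\mu,\qquad P^{\le9}\trchi,\qquad Z^{\le8;1}\trchi .
\end{gather*}
The last two bounds also hold for the corresponding projected Lie derivatives of $\chi$, with or without a raised index.

For $0\le M\le2$, the functions $\Xb^M\gamma$, $\Xb^3\Psi$, $\Xb^MG_{LL}$, and $\Xb^M(G_{LL}\Xb\Psi)$ are $O(1)$, and their $L$-derivatives are $O(\ve)$. Moreover, $\Xb^M\mu=O(1)$, $\mu|_{t=0}=1+O_\diamond(\al)$, and
\begin{align}
L\Xb^M\mu&=\tfrac12\Xb^M(G_{LL}\Xb\Psi)+O(\ve),\label{E:LXmu}\\
\Xb^M\mu(t,u,\vartheta)&=\big\{\Xb^M\mu+\tfrac t2\Xb^M(G_{LL}\Xb\Psi)\big\}(0,u,\vartheta)+O(\ve),\label{E:Xmu}\\
L\mu&=\tfrac12\{1+O_\diamond(\al)\}\,G_\flat\,\Xb\Psi+O(\ve).\label{E:Lmuflat}
\end{align}
\end{corollary}

\begin{proof}
The first sentence follows from \eqref{E:amp}. Next we apply Lemma~\ref{L:frame}(a) to $\gamma=\ff$, $W$, $\mu=J\ff$, and $\trchi=\ff\cdot(D\Psi,k)$. In the stated ranges, all the factors that occur are bounded by \eqref{E:boot} and Proposition~\ref{P:Linfty}. For the listed quantities, each term also has a factor that is $O(\ve)$. For the Lie derivatives, we use \eqref{E:Lie} and \eqref{E:chi}.

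The same argument bounds $\Xb^M\gamma$, $\Xb^M\mu$, and $\Xb^3\Psi$. To bound $L\Xb^3\Psi$, we write
\[
\Xb^3\Psi=D_u^3\Psi+\sum\Pi\,D^{K'}D_y\Psi
\]
and then apply $L$. Proposition~\ref{P:Linfty} shows that $\Pi$ and $L\Pi$ are $O(1)$, while $LD_u^3\Psi$, $D^{K'}D_y\Psi$, and $LD^{K'}D_y\Psi$ are $O(\ve)$. The assertions about $G_{LL}$ then follow from the Leibniz rule.

To prove \eqref{E:LXmu}, we apply $\Xb^M$ to \eqref{E:Lmu}. By \eqref{E:comm}, $[L,\Xb^M]\mu$ is a combination of $Y\mu$, $\Xb Y\mu$, and $Y\Xb\mu$ with bounded coefficients, so it is $O(\ve)$. Integrating \eqref{E:LXmu} gives \eqref{E:Xmu}. Finally, \eqref{E:Lmuflat} follows from \eqref{E:LXmu}, \eqref{E:amp}, and (S3).
\end{proof}

The next inequalities are among the conclusions of \cite{Sp}. We do not use them elsewhere.

\begin{corollary}[\textbf{Transport inequalities}]\label{C:transport}
We have $|L\mu|\lesssim|Z^{1;1}\Psi|$ and $|L\gamma|\lesssim|P\Psi|$. For $1\le n\le18$,
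\begin{align*}
|LP^n\mu|&\lesssim|Z_*^{[1,n+1];1}\Psi|+|P^{[1,n]}\gamma|+\ve|P_{**}^{[1,n]}\mu|,\\
|LP^n\gamma|+|LP^{n-1}\trchi|&\lesssim|P^{[1,n+1]}\Psi|+\ve|P^{[1,n]}\gamma|,\\
|LZ^{n;1}\gamma|+|LZ^{n-1;1}\trchi|&\lesssim|Z_*^{[1,n+1];1}\Psi|+|Z_*^{[1,n];1}\gamma|+\ve|P_{**}^{[1,n]}\mu|.
\end{align*}
The same bounds hold if, on the left, the outer $L$ is moved so as to act first.
\end{corollary}

\begin{proof}
By \eqref{E:comm},
\[
[L,Y]=(\ff\cdot P\gamma)\,Y,\qquad [L,\Xb]=\{\ff\cdot(L\mu,\ \mu L\gamma,\ \Xb\gamma)\}\,Y .
\]
Hence \eqref{E:Lmu} and \eqref{E:chi} give $L\trchi=\ff\cdot P^2\Psi+\ff\cdot P\gamma\,P\gamma$. We differentiate this equation and \eqref{E:Lmu}, and move $L$ with the two commutator formulas. In each resulting product, at most one factor is not bounded by Corollary~\ref{C:Linfty}. We keep that factor and bound the others. If all factors are bounded, we keep a starred derivative of $\Psi$ or $\gamma$.

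The factors of $\ve$ arise as follows. Every product that contains a derivative $P_{**}\mu$ also contains a starred derivative of $\gamma$. In the second inequality, every product other than $\ff\cdot P^{[1,n+1]}\Psi$ contains two tangentially differentiated factors.
\end{proof}

\section{Estimates for the inverse foliation density}\label{S:weight}

By Proposition~\ref{P:Linfty} and \eqref{E:transport}, there is a constant $C_0\geq1$ such that
\begin{equation}\label{E:LLJ}
|LJ|\le C_0,\qquad |LLJ|\lesssim\ve .
\end{equation}
Fix $(t_0,u_0)\in[0,T)\times[0,U_0]$, and define
\[
J_0=\min\{1,\min_{\Sigma_{t_0}^{u_0}}J\},\qquad \rho(t)=t_0-t+J_0/C_0 .
\]
Since $\mu=J/\nu$, we have
\begin{equation}\label{E:rhomu}
\mu_\star(t_0,u_0)\lesssim\rho(t)\lesssim1\qquad\text{for }0\le t\le t_0 .
\end{equation}

\begin{lemma}[\textbf{The time weight}]\label{L:weight}
For $t\le t_0$ and $u\le u_0$,
\[
\rho\lesssim J,\qquad \frac{|LJ|}{J}\le\frac{10}{9\rho}+C .
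\]
Moreover, $LJ\le-\des/5$ wherever $J<1/2$.
\end{lemma}

\begin{proof}
Both inequalities are clear where $J\geq1/2$. Suppose that $J<1/2$ at some point, and consider the generator through it. Since $J=1$ initially, the mean of $LJ$ over $[0,t]$ is less than $-1/(2T_*)=-\des/4$. By \eqref{E:LLJ}, $LJ$ varies by $O(\ve)$ along the generator. Hence $LJ(s)\le-\des/5$ and $|LJ(s)|\geq\frac9{10}|LJ(t)|$ for all $s\le t_0$. Therefore
\[
J(t)\geq J_0+\tfrac9{10}|LJ(t)|\,(t_0-t)\geq\tfrac9{10}|LJ(t)|\,\rho(t),
\]
which gives both inequalities.
\end{proof}

\section{Pointwise estimates for the commuted equations}\label{S:commuted}

Set $\TT=|\TT_{18}|$ and $\KK=|D^{\le18}k|$. We use the following rule throughout. By Sect.~\ref{S:Linfty}, the array $\TT_{10}$ and the functions $\Psi,\theta,J,J_t,\Psi_u$ are bounded. When at most $18$ tangential derivatives are distributed over a term in our equations, at most one of the resulting factors is not among these. Such a product is therefore $O(\TT)$ if it contains an entry of $\TT_{18}$ and no factor of higher order than those in $\TT_{18}$.

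We introduce the incoming null vectorfield
\[
\Lb=J(L+2X)=2\nu D_u+J(L+2X^yD_y).
\]
For $1\le|I|\le18$ we define, suppressing the index $I$,
\[
\psi=D^I\Psi,\qquad a=L\psi,\qquad b=\psi_y,\qquad r=J^{-1}\Lb\psi,\qquad z=\frac{\sigma}{\kappa}D^Ik,\qquad q=z-r .
\]
Note that $|a|+|b|+|\psi_u|+J|r|\lesssim\TT$.

\begin{proposition}[\textbf{The commuted system}]\label{P:commuted}
For $1\le|I|\le18$,
\begin{subequations}
\begin{align}
L(Jr)&=J\sigma b_y-(LJ)z+O(\TT),\label{E:r}\\
\Lb a&=J\sigma b_y-(LJ)z+O(\TT),\label{E:a}\\
\Lb b&=(Jr)_y+O(\TT),\label{E:b1}\\
Lb&=a_y+O(\TT),\label{E:b2}\\
JLq&=(LJ)(q+2r)+O(\TT+J\KK).\label{E:q}
\end{align}
\end{subequations}
For $|I|\le18$, the array $v=D^IW$ satisfies
\begin{equation}\label{E:v}
J\HH^Av_A+\HH^\xi v_u=O(\TT).
\end{equation}
Let $\Omega=\big(D^{[1,18]}\Psi,\ D^{[1,18]}\theta,\ D_{**}^{[1,18]}J\big)$. Then
\begin{equation}\label{E:Omega}
|L\Omega|\lesssim\TT,\qquad |L\,\UU_{18}|\lesssim|\UU_{18}|+|D^{19}\Psi|+|D^{18}W| .
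\end{equation}
\end{proposition}

\begin{proof}
Each term of \eqref{E:F} has a factor among $D\Psi_u$, $D^2\Psi$, $k$, $D\Psi$, and $W$. When we apply $D^I$, the only factors of higher order than those in $\TT_{18}$ arise when all derivatives fall on $D\Psi_u$, $D^2\Psi$, or $k$. Since $\sigma\Psi_uD^Ik=\kappa\Psi_uz=-(LJ)z$, we obtain
\[
2\nu L\psi_u=Jg^{AB}\psi_{AB}-(LJ)z+O(\TT).
\]
By \eqref{E:ginv} and the definition of $\Lb$,
\begin{align*}
g^{AB}\psi_{AB}&=\sigma\psi_{yy}-LL\psi-2X^yL\psi_y+O(\TT),\\
L(Jr)&=2\nu L\psi_u+J(LL\psi+2X^yL\psi_y)+O(\TT).
\end{align*}
These three relations give \eqref{E:r}.

The commutators $[L,\Lb]$, $[\Lb,D_y]$, and $[L,D_y]$ are combinations of $D_t,D_u,D_y$ with bounded coefficients. Applied to $\psi$, they are $O(\TT)$. This gives \eqref{E:a}, \eqref{E:b1}, and \eqref{E:b2}.

Applying $D_y$ to $L\theta=\kappa\Psi_y$ gives
\[
Lk=\kappa\Psi_{yy}+\kappa_y\Psi_y-(L^y)_y\,k,
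\]
where $\kappa_y$ and $(L^y)_y$ are of the form $\ff\cdot(\Psi_y,k)$. By \eqref{E:DL}, it follows that $LD^Ik=\kappa\psi_{yy}+O(\TT+\KK)$. Hence
\[
JLz=J\sigma b_y+O(\TT+J\KK).
\]
On the other hand, \eqref{E:r} can be written as
\[
JLr=J\sigma b_y-(LJ)(z+r)+O(\TT).
\]
Subtracting, and using $z+r=q+2r$, we obtain \eqref{E:q}.

To prove \eqref{E:v}, we apply $D^I$ to \eqref{E:S} and then multiply by $\HH^\xi$. The bounds \eqref{E:Omega} follow from \eqref{E:DL} and \eqref{E:transport} for the derivatives of $\theta$ and $J$. For the derivatives of $\Psi$ and $W$, they follow from $L=D_t+L^yD_y$.
\end{proof}

\section{Energy estimates and improvement of the bootstrap assumption}\label{S:energy}

\subsection{The energy and flux densities}
We define
\begin{align*}
\EE&=\sum_{1\le|I|\le18}\tfrac12J\big(r^2+\tfrac12q^2+a^2+2\sigma b^2\big)+\sum_{|I|\le18}J\,\HH^t[D^IW]+|\Omega|^2,\\
\FF&=\sum_{1\le|I|\le18}\nu\big(a^2+\sigma b^2\big)+\sum_{|I|\le18}\HH^\xi[D^IW].
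\end{align*}
The flux density $\FF$ is comparable to $|D^{[2,19]}\Psi|^2+|D^{\le18}W|^2$, with no factor of $J$. Since $2\nu\psi_u=J(r-a-2X^yb)$, $z=q+r$, and $J\lesssim1$, we have
\begin{equation}\label{E:coercive}
\TT^2\lesssim\EE+\FF,\qquad J\Big(\TT^2+\KK^2+\sum_I(r^2+q^2)\Big)\lesssim\EE .
\end{equation}

Because $(L^y)_y$ is bounded, the flow of $L$ changes the measure $dy$ by a factor that is bounded above and below. By Minkowski's inequality,
\begin{equation}\label{E:FTC}
\|f\|_{L^2(\ell_{t,u})}\lesssim\|f\|_{L^2(\ell_{0,u})}+\int_0^t\|Lf\|_{L^2(\ell_{s,u})}\,ds,
\end{equation}
and the same holds with $\Sigma_s^u$ in place of $\ell_{s,u}$. Combining \eqref{E:FTC} with \eqref{E:Omega}, Lemma~\ref{L:data}, and Gronwall's inequality, we obtain
\begin{equation}\label{E:U18}
\|\UU_{18}\|_{L^2(\ell_{t,u})}\lesssim\ep+\int_0^t\|\FF^{1/2}\|_{L^2(\ell_{s,u})}\,ds .
\end{equation}

\begin{lemma}[\textbf{Initial size of the energy and flux}]\label{L:initial}
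For $t<T$ and $u\le U_0$, we have $\int_{\Sigma_0^u}\EE+\int_{\PP_0^t}\FF\lesssim\ep^2$.
\end{lemma}

\begin{proof}
On $\Sigma_0^u$ we have $J=1$, so $\EE\lesssim\TT^2+\KK^2$ and Lemma~\ref{L:data} applies. Next, Lemma~\ref{L:frame}(b) with $j=0$ and the $L^\infty$ estimates give
\[
\FF^{1/2}\lesssim|P^{[1,19]}\Psi|+|P^{\le18}W|+|\UU_{18}| .
\]
We insert this into \eqref{E:U18} with $u=0$. By \eqref{E:D5} and Gronwall's inequality, $\|\UU_{18}\|_{L^2(\ell_{t,0})}\lesssim\ep$. The same pointwise inequality then bounds the flux.
\end{proof}

\subsection{The main a priori estimate}
For the rest of this section, $(t_0,u_0)$ and $\rho$ are as in Sect.~\ref{S:weight}.

\begin{proposition}[\textbf{The energy estimate}]\label{P:energy}
For $t\le t_0$ and $u\le u_0$,
\[
\rho(t)^4\int_{\Sigma_t^u}\EE+\int_{\PP_u^t}\rho^4\FF\lesssim\ep^2 .
\]
\end{proposition}

\begin{proof}
Fix $I$. We multiply \eqref{E:r} by $r$ and \eqref{E:q} by $q/2$, and use $z=q+r$. This gives
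\begin{align*}
L(\tfrac12Jr^2)&=\sigma Jr\,b_y-(LJ)\big(qr+\tfrac32r^2\big)+O(\TT|r|),\\
L(\tfrac14Jq^2)&=(LJ)\big(qr+\tfrac34q^2\big)+O(\TT|q|+J\KK|q|).
\end{align*}
Next we multiply \eqref{E:a} by $a$, \eqref{E:b1} by $\sigma b$, and \eqref{E:b2} by $J\sigma b$. Since $LJ$, $L\sigma$, and $\Lb\sigma$ are bounded,
\begin{align*}
\Lb(\tfrac12a^2)&=J\sigma a\,b_y+O(\TT^2+\TT|z|),\\
\Lb(\tfrac12\sigma b^2)&=\sigma b\,(Jr)_y+O(\TT^2),\\
L(\tfrac12J\sigma b^2)&=J\sigma b\,a_y+O(\TT^2).
\end{align*}
We add these five identities. The terms $(LJ)qr$ cancel. The four terms that contain a $y$-derivative add up to $D_y\{J\sigma b(r+a)\}+O(\TT^2)$. The vectorfields $L$ and $\Lb$ have bounded divergence in the coordinates $(t,u,y)$, so we may put the left sides in divergence form at the cost of $O(\EE+\TT^2)$.

From \eqref{E:v} and \eqref{E:Omega} we similarly obtain
\begin{gather*}
D_t\big(J\HH^t[v]\big)+D_u\big(\HH^\xi[v]\big)+D_y\big(J\HH^y[v]\big)=O(\TT^2),\\
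D_t|\Omega|^2+D_y\big(L^y|\Omega|^2\big)=O(\TT^2).
\end{gather*}
Here $D_u\HH^\xi$ is bounded because $\Psi_u$, $\theta_u=-J_y$, and $W_u$ are. We sum over $I$ and note that $J\KK|q|\lesssim\EE$ by \eqref{E:coercive}. The result is
\[
D_t\EE+D_u\FF+D_y(\cdots)\le\sum_I(LJ)\big(\tfrac34q^2-\tfrac32r^2\big)+C\,\TT\sum_I(|r|+|q|)+C(\EE+\TT^2).
\]

By Lemma~\ref{L:weight}, the first sum on the right is at most
\[
3\,\frac{|LJ|}{J}\sum_I\tfrac12J\big(r^2+\tfrac12q^2\big)\le\Big(\frac{10}{3\rho}+C\Big)\EE .
\]
By \eqref{E:coercive} and $\rho\lesssim J$, the second term is at most
\[
C\,\TT\,(\EE/\rho)^{1/2}\le\frac{\EE}{2\rho}+C\TT^2 .
\]
Since $\frac{10}3+\frac12<4$ and $\TT^2\lesssim\EE+\FF$, there is a constant $\lambda=O(1)$ such that
\[
D_t\EE+D_u\FF+D_y(\cdots)\le\frac4\rho\,\EE+\lambda(\EE+\FF).
\]
Let $\Theta=\rho(t)^4e^{-\lambda(t+u)}$. Since $\rho'=-1$, the last inequality says that
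\[
D_t(\Theta\EE)+D_u(\Theta\FF)+D_y(\cdots)\le0 .
\]
We integrate over $[0,t]\times[0,u]\times\mathbb T$ and apply Lemma~\ref{L:initial}.
\end{proof}

\subsection{Estimates below top order}
Set $p_n=\max\{n-\frac{31}2,\,0\}$.

\begin{corollary}[\textbf{Improvement of the bootstrap assumption}]\label{C:descent}
For $t\le t_0$ and $u\le u_0$,
\begin{gather}
\|\KK\|_{L^2(\Sigma_t^u)}\lesssim\ep\,\rho^{-5/2},\qquad \|\TT_n\|_{L^2(\Sigma_t^u)}\lesssim\ep\,\rho^{-p_n}\quad(1\le n\le18),\label{E:desc1}\\
\|\UU_{n+1}\|_{L^2(\ell_{t,u})}\lesssim\ep\,\rho^{-p_n}\quad(1\le n\le17).\label{E:desc2}
\end{gather}
In particular, $|\UU_{15}|\le C_1\ep$ on $\MM_{T,U_0}$, for a constant $C_1\geq1$ that is independent of $\ve$.
\end{corollary}

\begin{proof}
By \eqref{E:coercive} and Lemma~\ref{L:weight}, $\TT^2+\KK^2\lesssim\EE/\rho$. Proposition~\ref{P:energy} therefore gives \eqref{E:desc1} for $\KK$ and for $n=18$. By \eqref{E:U18}, the Cauchy--Schwarz inequality, and the flux bound,
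\[
\|\UU_{18}\|_{L^2(\ell_{t,u})}\lesssim\ep+\ep\Big(\int_0^t\rho^{-4}\,ds\Big)^{1/2}\lesssim\ep\,\rho^{-3/2},
\]
which is \eqref{E:desc2} for $n=17$.

Since $L=D_t+L^yD_y$, we have $|L\TT_n|\lesssim|\TT_{n+1}|$ and $|L\,\UU_n|\lesssim|\UU_{n+1}|$. The remaining cases now follow from \eqref{E:FTC} and Lemma~\ref{L:data}, because integration in time takes $\rho^{-5/2}$ successively to $\rho^{-3/2}$, $\rho^{-1/2}$, and $1$.

In particular, $\|\UU_{16}\|_{L^2(\ell_{t,u})}\lesssim\ep$, uniformly in $(t_0,u_0)$. Sobolev embedding on $\mathbb T$ gives the last assertion.
\end{proof}

\begin{corollary}[\textbf{Geometric $L^2$ estimates}]\label{C:L2}
For $1\le n\le18$, $t\le t_0$, and $u\le u_0$,
\begin{multline}\label{E:L2}
\big\|\big(Z_*^{[1,n+1];1}\Psi,\ P^{\le n}W,\ P_{**}^{[1,n]}\mu,\ P^{[1,n]}\gamma,\ P^{\le n-1}\trchi\big)\big\|_{L^2(\Sigma_t^u)}\\
+\big\|\big(P^{[1,n+1]}\Psi,\ P^{\le n}W\big)\big\|_{L^2(\PP_u^t)}\lesssim\ep\,\mu_\star^{-p_n}(t_0,u_0).
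\end{multline}
Moreover,
\begin{equation}\label{E:L2top}
\big\|\big(LP^{18}\mu,\ LZ^{18;1}\gamma,\ LZ^{17;1}\trchi,\ Y^{18}\trchi\big)\big\|_{L^2(\Sigma_t^u)}\lesssim\ep\,\mu_\star^{-5/2}(t_0,u_0).
\end{equation}
\end{corollary}

\begin{proof}
We use Lemma~\ref{L:frame}(a), \eqref{E:chi}, $\theta_u=-J_y$, and the rule stated at the start of Sect.~\ref{S:commuted}. They show that the first array in \eqref{E:L2} is $O(|\TT_n|)$. The second is $O(|\UU_{n+1}|)$ if $n\le17$, and it is $O(|\UU_{18}|+\FF^{1/2})$ if $n=18$. They also show that $Y^{18}\trchi=O(\TT+\KK)$.

In the same way, $P^{18}\mu$, $Z^{18;1}\gamma$, and $Z^{17;1}\trchi$ are sums of products whose factors are functions $\ff$, the functions $J,J_t,\Psi_u$, and entries of $\Omega$ or $D^{[1,17]}\Psi_u$. Each product contains at least one such entry, and at most one factor that is not bounded. By \eqref{E:Omega}, their $L$-derivatives are $O(\TT)$.

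We conclude with Proposition~\ref{P:energy}, Corollary~\ref{C:descent}, and \eqref{E:rhomu}.
\end{proof}

\section{The main stable shock formation theorem}\label{S:main}

\begin{theorem}[\textbf{Stable shock formation}]\label{T:main}
Consider the system \eqref{E:fast}--\eqref{E:slow} under the assumptions \textup{(S1)--(S4)}, with data that satisfy $\des>0$ and \eqref{E:D1}--\eqref{E:D5}. Suppose that $\al$ is sufficiently small, and that $\ep\geq0$ is sufficiently small depending on $\de$ and $\des$. For $0<U_0\le1$, let $T_{U_0}$ be the classical lifespan, in Cartesian coordinates, in the region determined by the data on $\Sigma_0^{U_0}\cup\PP_0^{T_*}$. Then the following hold, with constants independent of $U_0$.

\medskip\noindent\underline{\textbf{Dichotomy.}} Exactly one of the following occurs.
\begin{enumerate}
\item[\textbf{I)}] $T_{U_0}>T_*=2/\des$, and $\mu_\star(\cdot,U_0)$ has a positive lower bound on $[0,T_*]$.
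\item[\textbf{II)}] $T_{U_0}\le T_*$, and $T_{U_0}=\sup\{t\in[0,T_*):\ \inf_{0\le s<t}\mu_\star(s,U_0)>0\}$.
\end{enumerate}
Case \textbf{II} occurs when $U_0=1$, and
\begin{equation}\label{E:lifespan}
T_1=\{1+O_\diamond(\al)+O(\ep)\}\,\des^{-1}.
\end{equation}

\medskip\noindent\underline{\textbf{Estimates in both cases.}} Consider the closure of $\MM_{T_*,U_0}$ in Case \textbf{I}, and $\MM_{T_{U_0},U_0}$ in Case \textbf{II}. On this region $\mu>0$, and the map from geometric to Cartesian coordinates is a diffeomorphism. The pointwise estimates of Corollaries~\ref{C:Linfty} and \ref{C:transport} hold there with $\ve=C\ep$, and so do the $L^2$ estimates \eqref{E:L2}--\eqref{E:L2top}. Moreover, $g_{\alpha\beta}-m_{\alpha\beta}$ and $(X^1)^2+(X^y)^2-1$ are $O_\diamond(\al)+O(\ep)$.

\medskip\noindent\underline{\textbf{The singularity in Case II.}} The functions
\[
Z^{\le9;1}\gamma,\quad Z^{\le3;2}\gamma,\quad \Xb^3\Psi,\quad Z^{\le9;1}W,\quad \Xb^2W,\quad P^{\le9}\mu,\quad Z^{\le3;1}\mu,\quad \Xb^2\mu
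\]
extend, in geometric coordinates, to elements of $C([0,T_{U_0}],L^\infty([0,U_0]\times\mathbb T))$. The components $g_{\alpha\beta}$ have the same extension properties as $\Psi$. The set of points of $\Sigma_{T_{U_0}}^{U_0}$ at which $\mu=0$ is not empty, and each of its points has a past neighborhood in which
\begin{equation}\label{E:blowup}
|X\Psi|\geq\frac{\des}{4|G_\flat|}\,\frac1\mu .
\end{equation}
At all other points of $\Sigma_{T_{U_0}}^{U_0}$, $X\Psi$ is finite.
\end{theorem}

\begin{proof}
\textbf{Closing the bootstrap argument.} Fix $\ve>0$ small enough for Sects.~\ref{S:Linfty}--\ref{S:energy}. By Lemma~\ref{L:data} and Sobolev embedding, we may enlarge $C_1$ so that $|\UU_{12}|\le C_1\ep$ at $t=0$. Assume that $C_1\ep\le\ve/2$.

Let $T\le T_*$ be the largest time such that a smooth solution satisfying \eqref{E:boot} exists on $\MM_{T,U_0}$. By Proposition~\ref{P:local}, $T>0$. By Corollary~\ref{C:descent}, $|\UU_{12}|\le C_1\ep$ on $\MM_{T,U_0}$. Hence all of our estimates hold there with $\ve$ replaced by $C_1\ep$.

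The bounds for $g$ and $X$ follow from \eqref{E:amp}. The map $(t,u,\vartheta)\mapsto(t,u,y)$ is given by the flow of $L$, and the map $(t,u,y)\mapsto(t,\phi,y)$ has $\phi_u<0$. Both are therefore diffeomorphisms onto their images.

\textbf{Extension to $t=T$.} By Corollary~\ref{C:Linfty}, each function listed in the theorem has a bounded $L$-derivative, and so does $J$. In geometric coordinates, $L=\partial/\partial t$. These functions are therefore Lipschitz in $t$ with values in $C([0,U_0]\times\mathbb T)$, and they extend continuously to $t=T$. The assertion for $g_{\alpha\beta}(\Psi)$ follows from the chain rule.

\textbf{The dichotomy.} Suppose first that $J>0$ everywhere on $\Sigma_T^{U_0}$. Then $J^{-1}$ is bounded. By \eqref{E:chain} and Proposition~\ref{P:Linfty}, so are $\partial^{\le2}\Psi$, $\partial W$, and $\partial^2u=\partial(\xi/J)$. Proposition~\ref{P:local} extends the solution past $T$, and \eqref{E:boot} persists for a short time because $C_1\ep\le\ve/2$. The maximality of $T$ forces $T=T_*$, and we are in Case \textbf{I}.

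Suppose instead that $J$, and hence $\mu$, vanishes at some point of $\Sigma_T^{U_0}$. Then $J<1/2$ in a past neighborhood of that point. There, Lemma~\ref{L:weight} gives
\[
\tfrac12\nu\,|G_{LL}\Psi_u|=|LJ|\geq\des/5 .
\]
We have $\Xb\Psi=\Psi_u+O(\ep)$ and $\nu G_{LL}=\{1+O_\diamond(\al)+O(\ep)\}G_\flat$. Since $\frac25>\frac14$, we obtain $|\Xb\Psi|\geq\des/(4|G_\flat|)$, which is \eqref{E:blowup}. Thus $\partial\Psi$ is unbounded as $t\uparrow T$. It follows that $T_{U_0}=T$, and we are in Case \textbf{II}. At the points of $\Sigma_T^{U_0}$ where $\mu>0$, the quantity $X\Psi=\Xb\Psi/\mu$ is finite.

\textbf{The lifespan for $U_0=1$.} By \eqref{E:LLJ} and \eqref{E:transport},
\[
J(t,u,\vartheta)=1+\tfrac t2\,\big[\nu\,G_{LL}\Xb\Psi\big](0,u,\vartheta)+O(\ep),
\]
and $\nu=1+O_\diamond(\al)$ at $t=0$. Therefore
\[
\min_{\Sigma_t^1}J=1-\{1+O_\diamond(\al)\}\,\des\,t+O(\ep)\qquad\text{for }0\le t\le T .
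\]
The right side is negative at $t=T_*$, so Case \textbf{I} is impossible. The left side then vanishes at $t=T_1$, which gives \eqref{E:lifespan}.
\end{proof}

\begin{remark}[\textbf{Comparison with the statement in \cite{Sp}}]
Theorem~10.1 of \cite{Sp} incorporates several earlier propositions of that paper by reference. Their pointwise estimates are contained in Corollaries~\ref{C:Linfty} and \ref{C:transport}, or follow from them by one integration along $L$.

The energies and fluxes $\mathbb Q_n$ and $\mathbb W_n$ of \cite{Sp} are integrals over $\Sigma_t^u$ and $\PP_u^t$ of quadratic forms in $\Xb P^n\Psi$, $P^{n+1}\Psi$, and $P^nW$ with bounded coefficients, and $\Xb P^n\Psi$ occurs only on $\Sigma_t^u$. The spacetime integrals $\mathbb K_n$ are bounded by a constant times $\sup_{s\le t}\|P^{n+1}\Psi\|^2_{L^2(\Sigma_s^u)}$. Hence \eqref{E:L2} bounds the square roots of all three by $C\ep\mu_\star^{-p_n}$.

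For $n\le12$, both papers obtain uniform bounds. For $13\le n\le18$, the exponents in \cite{Sp} are $n-12.1$ for the energies and $n-12.6$ for the eikonal function quantities, and both exceed $p_n$. The top-order exponents $6.4$ and $5.9$ of \cite{Sp} exceed the exponent $5/2$ in \eqref{E:L2top}.
\end{remark}

\begin{thebibliography}{KWYY}

\bibitem[AS]{AS} L.~Abbrescia and J.~Speck, \emph{The emergence of the singular boundary from the crease in $3D$ compressible Euler flow}, arXiv:2207.07107.

\bibitem[Al1]{Al1} S.~Alinhac, \emph{Blowup of small data solutions for a quasilinear wave equation in two space dimensions}, Ann. of Math. (2) \textbf{149} (1999), 97--127.

\bibitem[Al2]{Al2} S.~Alinhac, \emph{Blowup of small data solutions for a class of quasilinear wave equations in two space dimensions, II}, Acta Math. \textbf{182} (1999), 1--23.

\bibitem[Ch]{Ch} D.~Christodoulou, \emph{The formation of shocks in 3-dimensional fluids}, EMS Monographs in Mathematics, European Mathematical Society, 2007.

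\bibitem[CK]{CK} D.~Christodoulou and S.~Klainerman, \emph{The global nonlinear stability of the Minkowski space}, Princeton University Press, 1993.

\bibitem[DXY]{DXY} B.~Ding, Z.~Xin, and H.~Yin, \emph{Blowup of smooth solutions to 2D quasilinear wave equations with higher-order null conditions and short pulse initial data}, arXiv:2610.18358.

\bibitem[KR]{KR} S.~Klainerman and I.~Rodnianski, \emph{Improved local well-posedness for quasilinear wave equations in dimension three}, Duke Math. J. \textbf{117} (2003), 1--124.

\bibitem[KWYY]{KWYY} S.~Klainerman, Q.~Wang, S.~Yang, and P.~Yu, \emph{Inevitable shock formation for 3-D compressible Euler flows}, arXiv:2608.09843.

\bibitem[LS]{LS} J.~Luk and J.~Speck, \emph{Shock formation in solutions to the $2D$ compressible Euler equations in the presence of non-zero vorticity}, Invent. Math. \textbf{214} (2018), 1--169.

\bibitem[Ma]{Ma} A.~Majda, \emph{Compressible fluid flow and systems of conservation laws in several space variables}, Applied Mathematical Sciences 53, Springer, 1984.

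\bibitem[Re]{Re} A.~D.~Rendall, \emph{Reduction of the characteristic initial value problem to the Cauchy problem and its applications to the Einstein equations}, Proc. Roy. Soc. London Ser. A \textbf{427} (1990), 221--239.

\bibitem[SV]{SV} S.~Shkoller and V.~Vicol, \emph{The geometry of maximal development and shock formation for the Euler equations in multiple space dimensions}, Invent. Math. \textbf{237} (2024); arXiv:2310.08564.

\bibitem[Sp]{Sp} J.~Speck, \emph{Shock formation for $2D$ quasilinear wave systems featuring multiple speeds: Blowup for the fastest wave, with non-trivial interactions up to the singularity}, Ann. PDE \textbf{4} (2018); arXiv:1701.06728.

\bibitem[Sp2]{Sp2} J.~Speck, \emph{Multidimensional nonlinear geometric optics for transport operators with applications to stable shock formation}, Pure Appl. Anal. \textbf{1} (2019), no.~3; arXiv:1709.04509.

\bibitem[SHLW]{SHLW} J.~Speck, G.~Holzegel, J.~Luk, and W.~Wong, \emph{Stable shock formation for nearly simple outgoing plane symmetric waves}, Ann. PDE \textbf{2} (2016); arXiv:1601.01303.

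\end{thebibliography}

\end{document}
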